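# Two-Sided Optical Bounds on the Semiconductivity of Molecular Crystals, with Application to Mn₁₂-Acetate and Fe₈Br₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** The activation energies of Mn₁₂-acetate and Fe₈Br₈ have been converted into optical gaps by assuming $E_g=2E_a$. This assumption is replaced here by a theorem for crystals of weakly coupled molecules with arbitrary internal spin and vibrational structure. Up to explicit factors, the geometric mean of the electron and hole conductivities lies between the maximum and the area of the thermally weighted intermolecular absorption spectrum. Both bounds are sharp, and neither involves the carrier density. They give an exact formula for the sum of the electron and hole activation energies. The lower bound also holds at any bandwidth in single-band dynamical mean-field theory. For the symmetric conduction bridge proposed in Mn₁₂-acetate, the published resistivity excludes a 0.74 eV gap with ordinary interband absorption. No new measurements are reported.

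## I. Introduction

The cluster compounds Mn₁₂-acetate (Mn₁₂-Ac) [1] and Fe₈Br₈ [2] are the standard examples of single molecule magnets. Each has an $S=10$ ground state and shows quantum tunneling of the magnetization [3]. Their electrical behavior is much less well understood.

North *et al.* [4] found thermally activated conduction between 200 and 300 K, with $E_a=0.37\pm0.05$ eV for Mn₁₂-Ac and $0.73\pm0.1$ eV for Fe₈Br₈. They treated the crystals as intrinsic semiconductors and set $E_g=2E_a$. For Mn₁₂-Ac this gives 0.74 eV, which they considered to agree reasonably with the optical edge at 1.08 eV [5]. Calculations that include local Coulomb repulsion give gaps as large as 2 eV [6]. Later studies [7,8] led to the view that the gap depends on the probe [9]. This leaves open what an optical spectrum implies about the conductivity.

The established links between optics and hopping are the small polaron line shape [10,11] and the Hush and Austin–Mott relations [12]. Hunt [13] has recently extended them to an upper bound on the mobility in disordered solids. These results use absorption by carriers that are already present, and they leave the carrier density undetermined. Detailed balance applied to interband absorption [14] gives a generation rate, but no mobility.

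The present work shows that absorption by the *undoped* crystal bounds the product of density and mobility from both sides. The closest precursor is the Marcus cross relation [15], which Ratner and Levine [16] rederived by assuming independent activation of the reactants. The lower bound below is an inequality version of that relation, with the photon supplying the driving force, and it holds for arbitrary quantum molecules. Writing rates as spectral overlaps follows Hopfield [17]. The thermal weight used here is also standard [18]. To my knowledge, the two-sided bound and the resulting activation energy formula are new.

## II. Model

Identical molecules occupy a Bravais lattice with cell volume $\Omega$. Molecule $i$ has $N_i=0,\pm1$ excess electrons, and $N_i=0$ will be called neutral. With $\beta=1/k_BT$, the Hamiltonian is

$$
H=\sum_i h_i+\tfrac12\sum_{i\ne j}v_{ij}N_iN_j+\sum_q\hbar\omega_q\Big[b_q^\dagger b_q+\sum_i\gamma_{iq}N_i(b_q+b_q^\dagger)\Big]+H_t ,
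$$

$$
H_t=\sum_{\langle ij\rangle,s}\big(t_e f^\dagger_{is}f_{js}+t_h d^\dagger_{is}d_{js}+t_1f^\dagger_{is}d^\dagger_{js}+t_2d^\dagger_{is}f^\dagger_{js}+{\rm H.c.}\big). \tag{1}
$$

The molecular Hamiltonian $h_i$ conserves $N_i$, respects time reversal, has a finite partition function, and includes the chemical potential $\mu$. It is otherwise arbitrary. It may contain exchange, magnetic anisotropy, electron correlations, and anharmonic or Jahn–Teller vibrations.

The operator $f_s^\dagger$ adds an electron of spin $s$ to a neutral molecule, and $d_s^\dagger$ removes one. Both have norm at most 1. The operators at the ends of the bonds are related by translations or molecular symmetries. The amplitudes may depend on the bond vector $\boldsymbol\delta$. If transfer passes through one pair of equivalent contact orbitals, all four amplitudes have the same modulus. This case will be called a *symmetric contact*.

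Three physical assumptions are made.

1. Transfer is weak. Rates follow the golden rule, and the molecules and lattice thermalize between hops.
2. Carriers and bound pairs are dilute, and free carriers move independently. The crystal may be doped.
3. The charge-transfer (CT) optical conductivity $\sigma_{\rm CT}$ arises from the coupling of the field to the charges $N_i$. Intensity due to intramolecular dipoles is not counted in it, and local-field corrections are omitted.

The polaron transformation [10,19] removes the linear lattice coupling. It adds a self-energy to $h_i$ and screens $v_{ij}$. Let $V$ be the screened binding energy of an electron and a hole on bonded molecules.

Every term of Eq. (1) moves one unit of charge along a bond, so all terms acquire the same lattice displacement, $\pm g_q=\pm(\gamma_{iq}-\gamma_{jq})$. The probability density for the lattice to absorb energy $y$ in a transfer is [19]

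$$
P(y)=e^{\beta y/2}p(y),\qquad p(y)=\int\frac{d\tau}{2\pi}\,e^{iy\tau}\hat p(\tau),
$$

$$
\hat p(\tau)=\exp\Big[-\sum_q g_q^2\,\frac{\cosh(\beta\hbar\omega_q/2)-\cos(\hbar\omega_q\tau)}{\sinh(\beta\hbar\omega_q/2)}\Big]. \tag{2}
$$

For now, $V$ and $P$ are the same on all bonds. The slowest modes are taken to be classical, with reorganization energy $\lambda_s>0$. They contribute the factor $\exp(-\beta\lambda_s/4-\lambda_s\tau^2/\beta)$ to $\hat p$. Hence

$$0<\hat p(\tau)\le\hat p(0)e^{-\lambda_s\tau^2/\beta}.$$

It follows that $p$ is even and continuous, that $0\le p(y)\le p(0)$, and that its width satisfies

$$
w\equiv\frac{\int p(y)\,dy}{p(0)}\ \ge\ \sqrt{4\pi\lambda_sk_BT}. \tag{3}
$$

## III. Results

### III.a. Conductivity and absorption

Let $\pi_m$ be the thermal probability of the neutral molecular state $m$. The electron addition spectrum is

$$
a_e(\epsilon)=\sum_{m,n}\pi_m|\langle n|f_s^\dagger|m\rangle|^2\,\delta(\epsilon-E_n+E_m).
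$$

The hole spectrum $a_h$ is defined in the same way with $d_s^\dagger$. Time reversal makes the corresponding $2\times2$ spin matrices scalar, so spin contributes only a factor of 2. For $c=e,h$, define

$$
u_c(\epsilon)=e^{-\beta\epsilon/2}a_c(\epsilon),\qquad
Q(u,v)=\iint u(\epsilon)\,p(\epsilon-\epsilon')\,v(\epsilon')\,d\epsilon\,d\epsilon' .
$$

The weights $U_c=\int u_c$ are finite, because $U_c^2\le\int a_c\int e^{-\beta\epsilon}a_c$.

**Direct current.** An anion state $n$ has probability $\pi_me^{-\beta(E_n-E_m)}$. The equilibrium electron flux along a bond, in either direction, is therefore

$$
\Gamma_e=\frac{4\pi|t_e|^2}{\hbar}\iint e^{-\beta\epsilon}a_e(\epsilon)a_e(\epsilon')P(\epsilon-\epsilon')\,d\epsilon\,d\epsilon'
=\frac{4\pi|t_e|^2}{\hbar}\,Q(u_e,u_e).
$$

The same argument applies to holes. Each carrier performs a symmetric random walk, and the Einstein relation gives

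$$
\sigma_c=\beta K_c\,Q(u_c,u_c),\qquad
K_c=\frac{4\pi e^2}{\hbar\Omega}\sum_{\boldsymbol\delta}\delta_x^2\,|t_c|^2 . \tag{4}
$$

Here $x$ is the field direction, and each bond of the cell is counted once.

**Absorption.** A photon of energy $E$ converts two neutral neighbors into an electron–hole pair with line shape

$$
g(E)=\iint a_h(\epsilon)a_e(\epsilon')P(E+V-\epsilon-\epsilon')\,d\epsilon\,d\epsilon' . \tag{5}
$$

A field $F\cos(Et/\hbar)$ modulates the phase of the transfer terms. This gives one-photon amplitudes of modulus $|t_{1,2}\,eF\delta_x|/2E$. Since $P(-y)=e^{-\beta y}P(y)$, stimulated emission occurs at $e^{-\beta E}$ times the absorption rate. Equating the net absorbed power per cell to $\tfrac12\sigma_{\rm CT}F^2\Omega$ gives

$$
\sigma_{\rm CT}(E)=K_p\,\frac{1-e^{-\beta E}}{E}\,g(E).
$$

The coefficient $K_p$ is defined like $K_c$, with $|t_c|^2$ replaced by $(|t_1|^2+|t_2|^2)/2$ and with $x$ along the polarization of the light.

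Define the weighted spectrum, for all real $E$, by $W(E)=\beta K_pe^{-\beta E/2}g(E)$. For $E>0$,

$$
W(E)=\sigma_{\rm CT}(E)\,\frac{\beta E/2}{\sinh(\beta E/2)} . \tag{6}
$$

For $E<0$ it is the similarly weighted absorption at $|E|$ in which a thermal pair recombines.

Finally, for $K_e,K_h,K_p>0$, let

$$\kappa=K_p/\sqrt{K_eK_h}.$$

This number is independent of temperature. It equals 1 for a symmetric contact with light polarized along the current.

### III.b. Optical bounds on the conductivity

**Theorem 1.** *In the model of Sec. II, for any molecule, temperature and dilute doping,*

$$
\boxed{\;\max_E W(E)\ \le\ \kappa\,e^{\beta V/2}\sqrt{\sigma_e\sigma_h}\ \le\ \frac1w\int_{-\infty}^{\infty}W(E)\,dE\;} \tag{7}
$$

*Neither constant can be improved.*

*Proof.* Put $v_E(\epsilon)=u_h(E+V-\epsilon)$. Substituting $P(y)=e^{\beta y/2}p(y)$ into Eq. (5) gives

$$
W(E)=\beta K_p\,e^{\beta V/2}\,Q(u_e,v_E). \tag{8}
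$$

By Eq. (4), the middle member of Eq. (7) equals

$$
\beta K_p\,e^{\beta V/2}\sqrt{Q(u_e,u_e)\,Q(u_h,u_h)} . \tag{9}
$$

The form $Q$ is an inner product, since

$$
Q(u,u)=\int\frac{d\tau}{2\pi}\,\hat p(\tau)\Big|\int e^{i\epsilon\tau}u(\epsilon)\,d\epsilon\Big|^2
$$

and $\hat p>0$. It is invariant under a common translation or reflection of its arguments, so $Q(v_E,v_E)=Q(u_h,u_h)$. The Cauchy–Schwarz inequality applied to Eq. (8) now gives the left inequality.

For the right inequality, $u_c\ge0$ and $p\le p(0)$ imply $Q(u_c,u_c)\le p(0)U_c^2$. Thus Eq. (9) is at most $\beta K_pe^{\beta V/2}p(0)U_eU_h$. Integrating Eq. (8) gives

$$\int W\,dE=\beta K_pe^{\beta V/2}\,U_eU_h\,w\,p(0),$$

which proves the claim.

If $a_e$ and $a_h$ are single lines at $\epsilon_e$ and $\epsilon_h$, both inequalities are equalities, with the maximum at $E=\epsilon_e+\epsilon_h-V$. ∎

The two bounds cannot be exponentially far apart. Write $W_*=\max W$, and let $\Lambda=\int W\,dE/(wW_*)$ be their ratio.

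**Proposition.** *Let $M=\int2\cosh(\beta E/2)\,W(E)\,dE$. Then $M\le2\beta K_p$, and*

$$
1\le\Lambda\le\frac{4k_BT}{w}\Big[1+\ln\Big(1+\frac{\beta M}{4W_*}\Big)\Big]. \tag{10}
$$

*Proof.* We have $M=\beta K_p\int(1+e^{-\beta E})g\,dE$. The first term is $\int g=\int a_e\int a_h\le1$. The second is

$$\int e^{-\beta E}g=e^{\beta V}\int e^{-\beta\epsilon}a_e\int e^{-\beta\epsilon}a_h .$$

This is at most the statistical weight of a pair on a given bond, which is below 1 by diluteness.

For any $L>0$, splitting the integral at $|E|=L$ gives

$$\int W\,dE\le2LW_*+Me^{-\beta L/2}.$$

Choose $e^{\beta L/2}=1+\beta M/4W_*$. The last term is then at most $4k_BTW_*$, and Eq. (10) follows. ∎

The logarithm is roughly an activation energy divided by $k_BT$. For example, if it equals 15 at 300 K and $\lambda_s=0.1$ eV, then $\Lambda<10$.

Parallel channels such as proton motion only add to the measured conductivity. Hence $\sigma_{dc}\ge\sigma_e+\sigma_h\ge2\sqrt{\sigma_e\sigma_h}$. Using $x/\sinh x\ge2xe^{-x}$, Theorem 1 gives, at every photon energy,

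$$
\sigma_{dc}\ \ge\ \frac{2\beta E}{\kappa}\,\sigma_{\rm CT}(E)\,e^{-\beta(E+V)/2}. \tag{11}
$$

### III.c. Activation energies

For $\beta_1<\beta_2$, denote the Arrhenius slope of a quantity $X$ by

$$\mathcal E[X]=\frac{\ln X(\beta_1)-\ln X(\beta_2)}{\beta_2-\beta_1}.$$

Set $E_e=\mathcal E[\sigma_e]$ and $E_h=\mathcal E[\sigma_h]$.

**Corollary.** *With $\Lambda$ taken as the larger of its values at the two temperatures,*

$$
\big|E_e+E_h-V-2\mathcal E[W_*]\big|\le\frac{2\ln\Lambda}{\beta_2-\beta_1}. \tag{12}
$$

*If the slopes have finite limits as $\beta_2\to\infty$, these limits obey*

$$
E_e+E_h=V+\lim_{T\to0}\ \min_E\big[E-2k_BT\ln g(E)\big]. \tag{13}
$$

*Proof.* Theorem 1 states that $\kappa e^{\beta V/2}\sqrt{\sigma_e\sigma_h}=rW_*$ with $1\le r\le\Lambda$. Taking slopes gives Eq. (12).

By Eqs. (3) and (10), $\ln\Lambda$ grows at most like $\ln\beta+\ln(1+|\ln W_*|)$. Finite limiting slopes therefore force $\ln W_*=O(\beta)$, and the right side of Eq. (12) tends to zero. Inserting the definition of $W$ gives Eq. (13). The units of $g$ drop out in the limit. ∎

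Equation (13) is the replacement for $E_g=2E_a$. It has three immediate consequences.

- A sharp CT edge at $E_g$ gives $E_e+E_h=E_g+V$. The rule used in Ref. [4] is the special case $V=0$, $E_e=E_h$.
- A Gaussian band with center $E_0$ and variance $2\lambda k_BT$ gives $E_e+E_h=E_0+V-\lambda/2$, as expected from Marcus theory.
- For any line shape, the low-temperature activation energy of $\sigma_{dc}$ obeys $2E_a\le E+V$ at every $E$ where CT absorption is not exponentially small.

### III.d. Arbitrary bandwidth

The lower bound is not restricted to weak transfer. For a single band without vertex corrections, which is exact in infinite dimensions [20], the Kubo formula is

$$
\sigma(E)=\int d\xi\,\Phi(\xi)\int d\nu\,A(\xi,\nu)A(\xi,\nu+E)\,\frac{n_F(\nu)-n_F(\nu+E)}{E}. \tag{14}
$$

Here $A\ge0$ is the spectral function, $\Phi\ge0$ is the transport density of states, and $n_F$ is the Fermi function.

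**Theorem 2.** *Whenever Eq. (14) holds, for any self-energy, bandwidth and filling,*

$$\sigma(E)\,\frac{\beta E/2}{\sinh(\beta E/2)}\le\sigma(0).$$

*Proof.* Put $u=A/[2\cosh(\beta\nu/2)]$ and use

$$
n_F(\nu)-n_F(\nu+E)=\frac{\sinh(\beta E/2)}{2\cosh(\beta\nu/2)\cosh[\beta(\nu+E)/2]} .
$$

The left side of the theorem becomes $\beta\iint\Phi\,u(\xi,\nu)u(\xi,\nu+E)$. By Cauchy–Schwarz this is at most $\beta\iint\Phi\,u^2=\sigma(0)$. ∎

Restricting the integral to $-E<\nu<0$ selects pair creation. The same step then gives the left half of Eq. (7) with $\kappa=1$ and $V=0$, where $\sigma_e$ and $\sigma_h$ are the $\nu>0$ and $\nu<0$ parts of $\sigma(0)$.

### III.e. Application to Mn₁₂-Ac

The room-temperature resistivity is of order $10^9\ \Omega$ cm [4]. The pathway proposed in Ref. [4] crosses two symmetry-equivalent acetate groups, so a symmetric contact is the natural reference case.

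The absorption coefficient is $\alpha=Z_0\sigma/n$, with $Z_0=377\ \Omega$. I assume a refractive index $n=1.5$. Equation (11) becomes

$$
\alpha_{\rm CT}(E)\le\kappa\,\frac{Z_0\sigma_{dc}}{2n\beta E}\,e^{\beta(E+V)/2}. \tag{15}
$$

**Table I.** Upper limits on $\alpha_{\rm CT}/\kappa$ in cm⁻¹, for $T=300$ K and $\sigma_{dc}=10^{-9}$ S/cm.

| $E$ (eV) | $V=0$ | $V=0.1$ eV | $V=0.2$ eV | $V=0.3$ eV |
|---|---|---|---|---|
| 0.74 | 0.007 | 0.05 | 0.35 | 2.4 |
| 0.90 | 0.13 | 0.9 | 6.3 | 43 |
| 1.08 | 3.5 | 25 | 170 | 1200 |

For $\kappa=1$, CT absorption as weak as 100 cm⁻¹ at any $E\ge0.5$ eV already requires

$$E+V\ge1.21\ {\rm eV}. \tag{16}$$

A factor of ten in $\kappa$, $\alpha$ or $\sigma_{dc}$ moves this threshold by 0.12 eV. Suppose the gap were 0.74 eV and the absorption reached 100 cm⁻¹ within 0.1 eV of its onset. The crystal would then conduct more than $10^3$ times better than it does.

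One might try to reconcile 0.74 eV with the optical edge through a polaron shift. For classical harmonic vibrations the band is Gaussian, and completing the square gives $W_*=W(E_0)e^{\beta\lambda/4}$. Theorem 1 then yields

$$
\alpha_{\rm CT}(E_0)\le\kappa\,\frac{Z_0\sigma_{dc}}{2n\beta E_0}\,e^{\beta\bar E},\qquad
\bar E=\frac{E_0+V}{2}-\frac\lambda4 .
$$

In this case $\sqrt{\sigma_e\sigma_h}\propto T^{-3/2}e^{-\beta\bar E}$. If both carriers have the measured slope, then $\bar E\le0.46$ eV, allowing for the error bar and the prefactor. For $E_0\ge1.08$ eV it follows that

$$\alpha_{\rm CT}(E_0)<0.2\,\kappa\ {\rm cm}^{-1},$$

whatever the values of $V$ and $\lambda$. At $\kappa=1$, such a band would absorb about 1% of the light crossing a 0.6 mm crystal. It could not account for the bands reported in Ref. [5].

### III.f. Application to Fe₈Br₈

The calculated molecular gap of Fe₈Br₈ is 0.9 eV [21], well below $2E_a=1.46\pm0.2$ eV. If the measured slope persists to low temperature, Sec. III.c allows unactivated intermolecular absorption at 0.9 eV only when $V\ge0.56\pm0.2$ eV.

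Equation (15) offers a test without this extrapolation. The entries of Table I need only be multiplied by $(10^9\ \Omega\,{\rm cm})/\rho$. Reference [4] quotes no resistivity $\rho$ for this compound, so that test is not carried out here.

## IV. Discussion

Theorem 1 concerns the only combination of $\sigma_e$ and $\sigma_h$ that the CT spectrum can fix. Shifting $\mu$ by $\Delta\mu$ multiplies them by $e^{\beta\Delta\mu}$ and $e^{-\beta\Delta\mu}$, while $W$ is unchanged. The quantity $2\sqrt{\sigma_e\sigma_h}$ is thus the lowest electronic conductivity attainable by doping or compensation.

The restriction to intermolecular absorption is also necessary. Adding an independent, optically active two-level system to $h_i$ places an absorption line at any chosen energy and changes neither $a_e$ nor $a_h$. No general formula can therefore connect $E_a$ to the total absorption edge. Nor can $\kappa$ be omitted, since letting $t_e,t_h\to0$ at fixed $t_{1,2}$ removes conduction and preserves absorption.

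Several simplifications of the model can be relaxed.

**Inequivalent bonds.** If there are several classes of bonds, their conductivities and absorptions add. Equation (11) then holds with the largest value of $\kappa e^{\beta V/2}$.

**Several orbitals.** Suppose there are several noninterfering transfer channels, with all amplitudes nonzero. Every overlap $Q$ between their spectra is nonnegative. Replacing all squared amplitudes by the smallest or the largest one therefore bounds each rate by a one-channel rate for the summed spectra. Equation (7) changes only by temperature-independent factors, and Eq. (13) is unchanged.

**Damaged bridges.** For random amplitudes, each bond conductance is $|t_c|^2$ times a common function of temperature. Equation (4) then holds with a temperature-independent network coefficient in place of $K_c$, and Theorem 1 follows as before. Cutting bonds can only lower that coefficient. The resistivity therefore rises at fixed $E_a$, in doped and intrinsic crystals alike. This is the behavior seen after X-ray irradiation [4], so that observation does not establish intrinsic conduction.

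For Mn₁₂-Ac, the simplest reading of Table I is that the optical edge owes its intensity to intramolecular transitions. This agrees with the assignments in Ref. [5]. The photoconductivity of Ref. [4] was excited above 1.9 eV, where Eq. (15) permits strong CT absorption.

These material conclusions depend on the model and on $\kappa$, which has not been measured. Strongly unequal amplitudes, or strong anisotropy between the current and polarization directions, would weaken them. The analysis also does not identify the origin of the 0.37 eV slope. Dopants, protons, very unequal electron and hole barriers, and a nearly dark intrinsic gap all remain possible.

## V. Summary

For weakly coupled molecules of arbitrary internal structure, the intermolecular absorption spectrum bounds $\sqrt{\sigma_e\sigma_h}$ sharply from both sides. The bounds share one activation energy, given by Eq. (13), and $E_g=2E_a$ is a special case. The lower bound extends to any bandwidth in single-band dynamical mean-field theory.

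For Mn₁₂-Ac with $\kappa$ of order one, appreciable intermolecular absorption requires $E+V\gtrsim1.2$ eV. The transport value 0.74 eV and the optical value 1.08 eV then cannot be read as two measurements of one band gap. Resistivity and polarized absorption measured along the same crystal axis would sharpen this test and extend it to Fe₈Br₈.
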